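\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\HR}{\operatorname{HR}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nK}{\operatorname{nK}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bg}{\operatorname{b}}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathsf H}
\newcommand{\KK}{\mathcal K}
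\newcommand{\DD}{\mathcal D}

\title{On Base Loci and the Hodge-Riemann Property of Schur Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ross and Toma proved that Schur classes of nef vector bundles are limits of
classes with the Hodge-Riemann property. We prove (1) that this remains true if
the bundle fails to be nef along curves, and (2) that for a nef bundle with a
suitable bigness property, the kernel of the intersection form is determined by
finitely many prime divisors. The second statement gives a necessary and
sufficient condition for the limit itself to have the Hodge-Riemann property.
Both hold on compact K\"ahler manifolds, and the bound in each hypothesis is
sharp for every partition.
\end{abstract}
\maketitle

\section{Introduction}

It is a comfort to learn that something is a limit of good things, but one would
still like to know whether it is any good itself. In this paper we ask this of the
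Schur classes of a vector bundle. We also ask how little positivity is needed for
them to be such limits in the first place.

Let $X$ be a compact K\"ahler manifold of dimension $d\ge 3$, with K\"ahler class
$h$. A class $\Omega\in H^{d-2,d-2}(X;\R)$ has the \emph{Hodge-Riemann property}
if the form
$$Q_\Omega(\alpha,\alpha')=\int_X\alpha\,\Omega\,\alpha'$$
on $H^{1,1}(X;\R)$ has signature $(+,-,\ldots,-)$. The set of these classes is
denoted by $\HR(X)$. The main theorem of Ross-Toma \cite[Theorems 7.2 and 8.3]{RT2}
says that if $E$ is a nef vector bundle and $\lambda$ is a partition of $d-2+i$,
then the derived Schur class $s_\lambda^{(i)}(E)$ lies in the closure
$\overline{\HR}(X)$. For $i=0$ this is the Schur class $s_\lambda(E)$.

Our first result weakens the hypothesis. We write $\BB_-(E)\subset X$ for the
non-nef locus of $E$, which is empty precisely when $E$ is nef, and $\BB_+(E)$ for
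its non-ample locus (see \S\ref{sec:notation}).

\begin{theorem*}[$\subseteq$ Theorem \ref{thm:smallbase}]
Let $E$ be a vector bundle on $X$ and $\lambda$ be a partition of $d-2+i$ with
$\lambda_1\le \rk E$.
\begin{enumerate}
\item If $\dim\BB_-(E)\le 1$ then $s_\lambda^{(i)}(E)\in\overline{\HR}(X)$.
\item If $\dim\BB_+(E)\le 1$ then $s_\lambda^{(i)}(E)\in\HR(X)$.
\end{enumerate}
\end{theorem*}

For every $d$, $i$, $\lambda$ and rank, both statements become false if the locus
is allowed to be a surface (Example \ref{ex:surface}).

\begin{center}*\end{center}

Our second result strengthens the conclusion. For $E$ nef, let
$\Null(E)\subset\PP(E)$ be the union of the subvarieties on which the hyperplane
class has volume zero, and set
$$\bg(E):=\codim\big(\Null(E)\cap\PP(E_x),\,\PP(E_x)\big)\quad\text{for general }x\in X,$$
with $\bg(E)=\infty$ if this intersection is empty. So $\bg(E)\ge1$ means that
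$\OO_{\PP(E)}(1)$ is big, and $\bg(E)=\infty$ means that $\BB_+(E)\neq X$, which
is bigness in the sense of Viehweg.

\begin{theorem*}[$\subseteq$ Theorem \ref{thm:kernel}]
Let $E$ be nef, let $\lambda$ be a partition of $d-2+i$ with $\lambda_1\le\rk E$,
and set $\Omega=s_\lambda^{(i)}(E)$. If $\bg(E)>\lambda_1$ then the prime divisors
$D$ with $\int_D\Omega h=0$ form a basis of the kernel of $Q_\Omega$. In
particular
$$\Omega\in\HR(X)\iff\int_D\Omega h>0\text{ for every prime divisor }D\subset X.$$
\end{theorem*}

This applies to all the non-zero Schur polynomials of degree $d-2$ of a nef and
Viehweg-big bundle. We prove in addition:
\begin{itemize}
\item In the borderline case $\bg(E)=\lambda_1$ the kernel still has an explicit
basis, which now involves also divisors in a Grassmann bundle of $E$
(Theorem \ref{thm:kernel}). This covers the Segre class of any nef bundle whose
hyperplane class is big.
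\item For every partition $\lambda$ of $d-2$ there is a nef bundle with
$\bg(E)=\lambda_1-1$ for which the kernel is not spanned by divisor classes
(Example \ref{ex:transcendental}). So $\bg(E)\ge\lambda_1$ is the whole range of
$\bg(E)$ in which a description by divisors always holds. We do not describe the
kernel outside this range.
\item The Hodge-Index and Khovanskii-Teissier type inequalities of \cite{RT2}
acquire equality statements (\S\ref{sec:inequalities}).
\end{itemize}

\subsection{Comparison with previous work}
Schur classes of ample bundles on projective manifolds have the Hodge-Riemann
property by Ross-Toma \cite{RT1}, as do Schur polynomials in K\"ahler classes
\cite{RT3}. Lu-Zheng \cite{LuZ} extended the ample case to other polynomials, and
to $H^{p,q}$ when $H^{p-2,q-2}=0$. Li-Zheng \cite{LiZ} treat nef bundles on
compact K\"ahler manifolds under a sufficient condition of Hall-Rado type, and
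Larson-Stapledon \cite{LS} derive Hodge-Riemann relations for Schur classes from
the K\"ahler package of a projective bundle ring. These results concern nef or
ample bundles. We are not aware of an earlier one that allows a non-nef locus, or
that computes the kernel for Schur classes of general nef and big bundles. On the
other hand, we consider only bidegree $(1,1)$.

The model for our second theorem is the conjecture of Shenfeld-van Handel
\cite{SvH} and Hu-Xiao \cite{HX} that the kernel of a supercritical product of nef
divisor classes is spanned by the prime divisors it annihilates. This was proved
for projective manifolds by Hu \cite{Hu}. His theorem and ours overlap in the case
of a product of nef and big classes, and neither contains the other. The idea of
correcting a kernel class by divisors, so that a nef factor can be traded for an
ample one, comes from the local inequalities of \cite{SvH,HX}. For a bundle that
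does not split there is no such factor, and we work instead in the middle
cohomology of a projective bundle.

Our main tools are the Bloch-Gieseker construction \cite{BG}, the descent lemma of
Cattani-Kaplan-Schmid \cite{CKS}, and the relative Hodge-Riemann relations of
de Cataldo-Migliorini \cite{dCM} in the form given by Amini-Huh-Larson \cite{AHL}.
The theory of \cite{AHL} is applied to Schur classes also in \cite{LS}, and to
kernels in \cite{Hu}.

\subsection{Organization of the paper}
\S\ref{sec:notation}, \S\ref{sec:modules} and \S\ref{sec:top} are preliminary. The
first theorem is proved in \S\ref{sec:smallbase}. In \S\ref{sec:supports} we show
how kernel classes are corrected by divisors, and in \S\ref{sec:kernel} we deduce
the second theorem. Examples are in \S\ref{sec:examples} and inequalities in
\S\ref{sec:inequalities}.

\section{Notation and convention}\label{sec:notation}

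Manifolds are compact, connected and K\"ahler, and subvarieties are irreducible.
We fix $X$ and $h$ as above, scaled so that $\int_Xh^d=1$. Pullbacks are usually
left out of the notation.

By a \emph{bundle} we mean an $\R$-twisted holomorphic vector bundle
$E=E'\langle\delta\rangle$ with $\delta\in H^{1,1}(X;\R)$, as in
\cite[\S8]{RT2}. Its Chern roots are those of $E'$ shifted by $\delta$. Quotients
of $E$ are quotients of $E'$ twisted by $\delta$, and the summands of a direct sum
are always assumed to have the same twist. We let $\PP(E)$ be the space of
one-dimensional quotients of $E'$ and set $\zeta_E=c_1(\OO(1))+\delta$. The bundle
$E$ is nef if $\zeta_E$ is.

Schur polynomials are $s_\lambda=\det(c_{\lambda_a-a+b})_{a,b}$, and the derived
Schur polynomials are defined by
$$s_\lambda(x_1+t,\ldots,x_e+t)=\sum_is_\lambda^{(i)}(x_1,\ldots,x_e)\,t^i.$$
These vanish if $\lambda_1>e$. If $\lambda_1\le e$ and $0\le i\le|\lambda|$ then
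$s_\lambda^{(i)}(1,\ldots,1)>0$.

The \emph{non-K\"ahler locus} $\nK(\zeta)$ of a real $(1,1)$-class on a manifold
$P$ is the set of points at which every K\"ahler current in $\zeta$ has positive
Lelong number. It is an analytic set. If it is not all of $P$, then $\zeta$
contains a K\"ahler current with analytic singularities exactly along it
\cite[Theorem 3.17]{Bou}. Resolving these singularities gives a modification of
$P$, which is an isomorphism away from $\nK(\zeta)$, on which
\begin{equation}\label{eq:kodaira}
\zeta=A+N,\qquad N=\sum_ln_l[N_l].
\end{equation}
Here $A$ is K\"ahler, $n_l>0$, and the $N_l$ are smooth prime divisors lying over
$\nK(\zeta)$. If $\zeta$ is nef then $\nK(\zeta)$ is the union of the subvarieties
$V$ with $\int_V\zeta^{\dim V}=0$ \cite[Theorem 1.1]{CT}.

\begin{definition}[Base loci]
We let $\BB_+(E)\subset X$ be the image of $\nK(\zeta_E)$, and set
$\BB_-(E)=\bigcup_{\epsilon>0}\BB_+(E\langle\epsilon h\rangle)$. By
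$\dim\BB_-(E)$ we mean the largest dimension of a member of this union.
\end{definition}

For untwisted bundles on projective manifolds these are the usual augmented and
restricted base loci \cite{BKK}. If $E$ is nef then $\Null(E)=\nK(\zeta_E)$, and
$\bg(E)$ is the least codimension of a component of $\Null(E)$ that dominates $X$.

\begin{lemma}[Direct sums]\label{lem:sums}
Let $E=E_1\oplus\cdots\oplus E_m$, and write a point of $\PP(E)$ as
$[v_1:\cdots:v_m]$ with $v_\nu$ in the dual of a fibre of $E_\nu$. If for some
$\nu$ we have $v_\nu\ne0$ and $[v_\nu]\notin\nK(\zeta_{E_\nu})$, then this point
is not in $\nK(\zeta_E)$. In particular
$\BB_\pm(E)\subset\bigcup_\nu\BB_\pm(E_\nu)$.
\end{lemma}

\begin{proof}
Represent $h$ by a K\"ahler form and the twist $\delta$ by a smooth form. Take a
K\"ahler current in $\zeta_{E_\nu}$ that is smooth near $[v_\nu]$. It is given by
a function $\varphi$ on the total space of the dual bundle, with
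$\varphi(tv)=\varphi(v)+\log|t|^2$ and $dd^c\varphi+\delta\ge ch$ for some $c>0$.
This inequality extends over the zero section, where $\varphi=-\infty$. Composing
$\varphi$ with the projection to the $\nu$-th summand therefore defines a current
$S\ge ch$ in $\zeta_E$ that is smooth near the given point. If $\theta\in\zeta_E$
is a smooth form that is positive on the fibres, then $(1-t)S+t\theta$ is a
K\"ahler current for small $t>0$.
\end{proof}

We will use the following piece of linear algebra repeatedly.

\begin{lemma}\label{lem:linear}
Let $B$ be a symmetric bilinear form with at most one positive eigenvalue. Suppose
$v\notin\ker B$ and
$$B(v,v)\ge0,\qquad B(a,v)=0,\qquad B(a,a)\ge0.$$
Then $a\in\ker B+\R v$. If $B(v,v)>0$ then $a\in\ker B$.
\end{lemma}

\begin{proof}
Modulo its kernel, $B$ has signature $(+,-,\ldots,-)$. On $v^\perp$ it is then
negative definite if $B(v,v)>0$, and negative semidefinite with radical $\R v$ if
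$B(v,v)=0$.
\end{proof}

\section{Lefschetz Modules}\label{sec:modules}

For a manifold $P$ set $\HH(P)=\bigoplus_qH^{q,q}(P;\R)$. A \emph{Lefschetz module
of degree $m$} is a finite dimensional graded $\HH(P)$-module
$M=\bigoplus_{q=0}^mM^q$, with an invariant symmetric form $\langle\,,\rangle$
that pairs $M^q$ perfectly with $M^{m-q}$ and trivially with the other summands.
We require, for every K\"ahler class $\eta$ and $q\le m/2$, that
\begin{itemize}
\item $\eta^{m-2q}:M^q\to M^{m-q}$ is bijective, and
\item $(-1)^q\langle\eta^{m-2q}x,x\rangle>0$ for all non-zero $x\in M^q$ that are
\emph{primitive}, meaning $\eta^{m-2q+1}x=0$.
\end{itemize}
By classical Hodge theory $\HH(P)$ is a Lefschetz module of degree $\dim P$. We
need two ways to make new ones.

\begin{theorem}\label{thm:modules}
Let $M$ be a Lefschetz module of degree $m$ and $\ell$ be a nef class.
\begin{enumerate}
\item $M_\ell:=M/\ker\ell$, with the form $\langle\ell x,y\rangle$, is a Lefschetz
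module of degree $m-1$.
\item $K_\ell(M):=\ker\ell/(\ker\ell\cap\ell M)$, with the form
$\langle x,y\rangle$, is a Lefschetz module of degree $m$.
\end{enumerate}
\end{theorem}

Part (1) is the descent lemma \cite[Lemma 1.16]{CKS}, \cite[Theorem 3.2]{Cat}.
Part (2) is the case $k=0$ of \cite[Corollary 1.11]{AHL}, where this module appears
as the part of the perverse graded module that comes from the Jordan blocks of
$\ell$ of size one. Either module may be zero.

By iterating (1), if $\gamma$ is a product of $r$ nef classes then
$\HH(P)_\gamma:=\HH(P)/\ker\gamma$, with the form $\int_P\gamma xy$, is a
Lefschetz module of degree $\dim P-r$.

\section{Top Chern Classes}\label{sec:top}

We express Schur classes through top Chern classes by a standard variant of the
construction of Kempf-Laksov \cite{KL} and Fulton-Lazarsfeld \cite{FL}.

\begin{lemma}\label{lem:presentation}
Let $\lambda_1\le e$ and $0\le i\le|\lambda|$. There is a projective manifold $Z$
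with a globally generated vector bundle $G$ such that
$f:=e\rk G=\dim Z+|\lambda|-i$ and
$$\pr_*c_f(G\boxtimes E)=s_\lambda^{(i)}(E)$$
for every bundle $E$ of rank $e$ on any manifold. Here $\pr$ is the projection
that forgets $Z$.
\end{lemma}

\begin{proof}
Say $\lambda$ has at most $n\ge1$ parts, and let $G$ be the universal bundle on
the Grassmannian of rank $n$ quotients of $\mathbb C^{n+e}$. The dual Cauchy
identity reads $c_{ne}(G\boxtimes E)=\sum_\nu\sigma_\nu s_\nu(E)$. The sum is over
partitions with at most $n$ parts of size at most $e$, and the classes
$\sigma_\nu$, of degree $ne-|\nu|$, form the Schubert basis. For $i=0$ take $Z$ to
be a resolution of the Schubert variety dual to $\sigma_\lambda$. For $i>0$
replace $(Z,G)$ by $(Z\times\PP^i,G\boxtimes\OO(1))$.
\end{proof}

Now let $U$ be a bundle of rank $f$ on a manifold $T$, with $\rho:\PP(U)\to T$ and
$\zeta=\zeta_U$. Following Bloch-Gieseker we consider
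$$\beta:=\sum_{j=0}^{f-1}(-1)^jc_j(U)\zeta^{f-1-j},$$
which satisfies
\begin{equation}\label{eq:beta}
\rho_*\beta=1,\qquad\zeta\beta=(-1)^{f-1}c_f(U),\qquad
\beta\equiv(-1)^{f-1}c_{f-1}(U)\pmod\zeta.
\end{equation}
The next statement is known (compare \cite[\S\S7--8]{RT2}), and we recall the
argument.

\begin{lemma}\label{lem:BG}
Let $U$ be nef and $\gamma$ be a product of $r$ nef classes on $T$.
\begin{enumerate}
\item $\int_V\gamma c_f(U)\ge0$ for every subvariety $V$ of dimension $f+r$.
\item If $\dim T=f+r+2$ then $Q_{\gamma c_f(U)}$ has at most one positive
eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may replace $T$ by a resolution of $V$. So $\dim T=f+r+2q$ with
$q\in\{0,1\}$. By continuity we may assume that $\zeta$ and the factors of
$\gamma$ are K\"ahler. If $a\in H^{q,q}(T;\R)$ and $a\gamma c_f(U)=0$, then
$\gamma\zeta\cdot a\beta=0$. The mixed Hard Lefschetz Theorem \cite{DN,Cat} gives
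$a\beta=0$, so $a=0$. The same applies to $U\langle t\omega\rangle$ for $\omega$
K\"ahler and $t\ge0$. Hence the signature of
$\int a^2\gamma c_f(U\langle t\omega\rangle)$ is independent of $t$, and equals
that of $\int a^2\gamma\omega^f$. Now apply the mixed Hodge-Riemann relations.
\end{proof}

\section{Schur Classes with Small Base Loci}\label{sec:smallbase}

In this section $E$ is a bundle on $X$, $Z$ is a projective manifold, and $U$ is a
bundle on $Z\times X$ that is a quotient of some $E^{\oplus m}$. Write its rank as
$f=\dim Z+k$ and set
$$\Omega=\pr_*c_f(U)\in H^{k,k}(X;\R),\qquad\Omega'=\pr_*c_{f-1}(U).$$
Lemma \ref{lem:BG} is not available as $U$ need not be nef. We will instead find
the sign of one class at a time, and the classes we use are too degenerate along
curves in $X$ to detect the base locus.

\begin{proposition}\label{prop:signs}
Assume $\dim\BB_-(E)\le1$.
\begin{enumerate}
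\item If $1\le k\le d-2$ then $\int_X\Omega h^{d-k}\ge0$.
\item Suppose $k=d-2$ and $\int_X\Omega h^2>0$. If $\alpha\in H^{1,1}(X;\R)$ has
$\int_X\alpha\Omega h=0$, then
$$\int_X\alpha^2\Omega\le0\quad\text{and}\quad\int_X\alpha^2\Omega'h\le0.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega$ be a K\"ahler class on $Z$. It suffices to prove the statements with
$U$ replaced by $U\langle\epsilon(h+\omega)\rangle$ for small $\epsilon>0$. In (2)
we then change $\alpha$ by a multiple of $h$, tending to zero with $\epsilon$, so
as to keep $\int\alpha\Omega h=0$.

Now $\PP(U)$ is a submanifold of $Z\times\PP(E^{\oplus m})$. By restricting
K\"ahler currents and using Lemma \ref{lem:sums}, we see that $\nK(\zeta_U)$ lies
over $\BB_+(E\langle\epsilon h\rangle)$. Let $P\to\PP(U)$ be a modification on
which $\zeta=A+N$ as in \eqref{eq:kodaira}. Note $\dim P=2f-1+d-k$.

Each map $N_l\to X$ is constant or factors through the normalization of a curve.
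So the restriction to $N_l$ of any $\alpha\in H^{1,1}(X;\R)$ is a multiple of the
restriction of $h$, and $h^2$ restricts to zero. Therefore
\begin{equation}\label{eq:N}
N\alpha\in h\,\HH(P),\qquad N\alpha h=N\alpha^2=0.
\end{equation}
Also, if $z$ is the class of a point of $Z$, the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
c_f(U)-z\,\Omega\in H^*(Z)\otimes H^{>2k}(X).
\end{equation}

(1) Set $\kappa=\int_X\Omega h^{d-k}$ and $M=\HH(P)_{Ah^{d-k}}$, which has degree
$2f-2$. As $Nh^2=0$, equations \eqref{eq:beta} and \eqref{eq:kunneth} give
$$h^{d-k}A\beta=(-1)^{f-1}\kappa\,zh^d.$$
So in $M$ we have $h\beta=0$ and $A\beta=(-1)^{f-1}\kappa\,zh^k\in hM$. Thus
$\beta$ defines an element of $K_h(M)$, of middle degree $f-1$, that is primitive
for $A$. By Theorem \ref{thm:modules},
$$0\le(-1)^{f-1}\int_PAh^{d-k}\beta^2=\kappa.$$

(2) Set $b=\alpha\beta$, so
$$Ab=(-1)^{f-1}\alpha c_f(U)-N\alpha\beta.$$
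By \eqref{eq:kunneth} the class $\alpha c_f(U)$ is killed by $h$, and it lies in
$H^*(Z)\otimes H^{\ge2d-2}(X)$. So it is divisible by $h$, by the Hard Lefschetz
Theorem on $X$. Together with \eqref{eq:N} this yields
$$hAb=0\quad\text{and}\quad Ab\in h\,\HH(P).$$
The module $\HH(P)_A$ has degree $2f$. What we have just said is that $b$ defines
an element of $K_h(\HH(P)_A)$, of middle degree $f$, that is primitive for $A$.
Hence
$$0\le(-1)^f\int_PAb^2=(-1)^f\int_P\zeta\alpha^2\beta^2=-\int_X\alpha^2\Omega.$$
The equation $hAb=0$ also says that $b$ is primitive for $A$ in $\HH(P)_h$. Since
$h\zeta b=0$, the last part of \eqref{eq:beta} gives
\[0\le(-1)^f\int_Phb^2=-\int_Phb\,\alpha c_{f-1}(U)=-\int_X\alpha^2\Omega'h.\qedhere\]
\end{proof}

\begin{theorem}[Schur classes with small base loci]\label{thm:smallbase}
Let $E_1,\ldots,E_p$ be bundles on $X$ with the same twist. Let $\lambda^\nu$ be
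partitions with $\lambda^\nu_1\le\rk E_\nu$, and let $0\le i_\nu\le|\lambda^\nu|$
satisfy $\sum_\nu(|\lambda^\nu|-i_\nu)=d-2$. Set
$$\Omega=\prod_\nu s_{\lambda^\nu}^{(i_\nu)}(E_\nu).$$
\begin{enumerate}
\item If $\dim\BB_-(E_\nu)\le1$ for all $\nu$ then $\Omega\in\overline{\HR}(X)$.
\item If $\dim\BB_+(E_\nu)\le1$ for all $\nu$ then $\Omega\in\HR(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the hypothesis of (1) and set $E=\bigoplus E_\nu$, so $\dim\BB_-(E)\le1$ by
Lemma \ref{lem:sums}. Take $(Z_\nu,G_\nu)$ from Lemma \ref{lem:presentation}, and
let $Z=\prod Z_\nu$ and $U=\bigoplus G_\nu\boxtimes E_\nu$. Then $U$ is a quotient
of some $E^{\oplus m}$ and $\pr_*c_f(U)=\Omega$. We claim that
$$\Omega_t:=\pr_*c_f(U\langle th\rangle)
=\prod_\nu s_{\lambda^\nu}^{(i_\nu)}(E_\nu\langle th\rangle)$$
lies in $\HR(X)$ for every $t>0$.

The leading coefficient of $\Omega_t$ is a positive multiple of $h^{d-2}$. For
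$j<d-2$ the coefficient of $t^j$ in $\int\Omega_th^2$ is
$\int_X\pr_*c_{f-j}(U)\,h^{j+2}$. This is non-negative by Proposition
\ref{prop:signs}(1) applied to $U\boxtimes\OO(1)$, with $Z\times\PP^j$ in place of
$Z$. So $\int\Omega_th^2>0$ for $t>0$.

Fix $\alpha\in H^{1,1}(X;\R)$ that is not a multiple of $h$. For $t>0$ let
$\alpha_t\in\alpha+\R h$ be determined by $\int\alpha_t\Omega_th=0$, and set
$$g(t)=-\int_X\alpha_t^2\Omega_t.$$
This is a rational function of $t$. It is positive for large $t$ because
$h^{d-2}\in\HR(X)$. As the derivative of $\alpha_t$ is a multiple of $h$,
$$g'(t)=-\int_X\alpha_t^2\,\pr_*c_{f-1}(U\langle th\rangle)\,h.$$
Proposition \ref{prop:signs}(2) gives $g\ge0$ and $g'\ge0$. If $g(t_0)=0$ for some
$t_0>0$ then $g$ vanishes on $(0,t_0]$, and so identically, which is absurd. Hence
$Q_{\Omega_t}$ is negative definite on the orthogonal complement of $h$. This
proves the claim, and (1) follows.

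For (2), a K\"ahler current with analytic singularities along $\nK(\zeta_{E_\nu})$
remains K\"ahler after subtracting a small multiple of $h$. So
$\BB_-(E_\nu\langle-\epsilon h\rangle)\subset\BB_+(E_\nu)$ for small $\epsilon>0$.
Apply the claim to the bundles $E_\nu\langle-\epsilon h\rangle$ with $t=\epsilon$.
\end{proof}

\begin{remark}[Arbitrary bundles]
Something survives with no positivity at all. Consider the space of classes
$\alpha\in H^{1,1}(X;\R)$ that vanish on a resolution of each subvariety of
dimension at least two of each $\BB_+(E\langle\epsilon h\rangle)$. Such classes
satisfy \eqref{eq:N}. So the proof of Proposition \ref{prop:signs}(2) shows that
the perturbed form is negative semidefinite on a subspace of codimension at most
one in this space. In the limit, $Q_\Omega$ has at most one positive eigenvalue on
it.
\end{remark}

\section{Supports of Kernel Classes}\label{sec:supports}

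Throughout this section $h$ denotes any nef class. We consider a nef class $\zeta$
on a manifold $P$ such that
\begin{equation}\label{eq:decomp}
\zeta=A+\sum_ln_l[N_l]\quad\text{with $A-ch$ nef for some $c>0$},
\end{equation}
where $n_l>0$ and $\iota_l:N_l\to P$ are smooth prime divisors. In particular $A$
is nef, but we do not ask that it be K\"ahler, or that $\zeta$ be big.

Let $\gamma$ be a product of nef classes and set
$$K=K_\zeta(\HH(P)_\gamma),\qquad K_l=K_\zeta(\HH(N_l)_\gamma).$$
These are Lefschetz modules, say of degrees $m$ and $m-1$. Restriction and Gysin
maps commute with $\gamma$ and $\zeta$, so they induce mutually adjoint maps
$\iota_l^*:K\to K_l$ and $\iota_{l*}:K_l\to K$.

\begin{lemma}\label{lem:support}
Let $R=\bigcap_l\ker\iota_l^*\subset K$. Then
$$K=R\oplus\sum_l\iota_{l*}K_l\quad\text{and}\quad hR=0.$$
\end{lemma}

\begin{proof}
As $\zeta$ acts as zero on $K$ we have
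\begin{equation}\label{eq:Aminus}
A=-\sum_ln_l\,\iota_{l*}\iota_l^*\quad\text{on }K.
\end{equation}
So $A$ kills the graded submodule $R$.

Fix a K\"ahler class $\eta$, and let $v\in R$ be homogeneous and non-zero with
$\eta v=0$. By the Lefschetz decomposition $v=\eta^sx$, where $x\in K^q$ is
primitive and $s=m-2q\ge0$. We claim $x\in R$, for which we may assume $s\ge1$.
Since $\iota_l^*v=0$, the class $\iota_l^*x$ is primitive in $K_l$. Since $Av=0$,
the image of $x$ is primitive in the descent $K_A$. So every term in
$$(-1)^q\langle A\eta^{s-1}x,x\rangle
+\sum_ln_l(-1)^q\langle\eta^{s-1}\iota_l^*x,\iota_l^*x\rangle$$
is non-negative. The sum is zero by \eqref{eq:Aminus}. Hence $\iota_l^*x=0$ for
all $l$, as claimed.

Let $R'\subset R$ be spanned by the classes $\eta^jx$ with $x\in R$ primitive. The
Hodge-Riemann relations imply that the form is non-degenerate on $R'$, so
$R=R'\oplus(R\cap R'^\perp)$. The second summand is graded and stable under
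$\eta$. By the claim, $\eta$ is injective on it, so it is zero. Thus $R=R'$, and
as $\eta$ was arbitrary $R$ is a Lefschetz module of degree $m$. By adjointness
$R^\perp=\sum\iota_{l*}K_l$, which gives the decomposition.

Finally, the nef class $A-ch$ acts on $R$ as $-ch$. So the Lefschetz modules $R_h$
and $R_{A-ch}$ are the same graded module, with forms that differ by a negative
factor. The Hodge-Riemann relations force this module to be zero, that is $hR=0$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $U$ be a nef bundle of rank $f$ on a manifold $T$, let $h$ be a nef class on
$T$, and let $\Sigma\subsetneq T$ be an analytic set. Assume that $\zeta=\zeta_U$
satisfies \eqref{eq:decomp} on a modification $P$ of $\PP(U)$, with every $N_l$
lying over $\Sigma$.

Let $\gamma$ be a product of $r$ nef classes on $T$, and suppose $\dim T=f+r+2q$
with $q\in\{0,1\}$. If $a\in H^{q,q}(T;\R)$ satisfies $a\gamma c_f(U)=0$, then
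$$\int_T(a-\delta)^2\,\gamma h\,c_{f-1}(U)=0$$
for some class $\delta$ of the following kind. If $q=0$ then $\delta=0$. If $q=1$
then $\delta$ is a real combination of prime divisors $D\subset\Sigma$ with
$[D]\gamma c_f(U)=0$.
\end{proposition}

\begin{proof}
Write $\sigma:P\to T$. By \eqref{eq:beta} we have $\gamma\zeta a\beta=0$, so
$a\beta$ defines an element of $K$. By Lemma \ref{lem:support} we can write
$$a\beta=b+\sum_l\iota_{l*}u_l\quad\text{in }\HH(P),$$
with all terms of the same degree, where $\gamma\zeta u_l=0$, $\gamma\zeta b=0$,
and the image of $hb$ in $K$ is zero.

The class $\delta_l=\sigma_*\iota_{l*}u_l\in H^{q,q}(T;\R)$ comes from the
homology of $\sigma(N_l)\subset\Sigma$. So it vanishes unless $q=1$ and
$\sigma(N_l)$ is a prime divisor, in which case it is a multiple of that divisor.
Moreover
$$\delta_l\gamma c_f(U)=(-1)^{f-1}\sigma_*\iota_{l*}(\gamma\zeta\beta u_l)=0.$$
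Hence $\delta=\sum\delta_l$ is of the required kind.

Put $a'=a-\delta=\sigma_*b$. Then $a'\gamma c_f(U)=0$, so $a'\beta$ also defines
an element of $K$. Pairing it with $hb$, and using $\gamma\zeta b=0$ and
\eqref{eq:beta},
\[0=\int_P\gamma hb\,a'\beta=(-1)^{f-1}\int_P\gamma hb\,a'c_{f-1}(U)
=(-1)^{f-1}\int_T\gamma h\,a'^2c_{f-1}(U).\qedhere\]
\end{proof}

\section{The Kernel of a Schur Class}\label{sec:kernel}

We return to the K\"ahler class $h$ on $X$. Let $E$ be a nef bundle of rank $e$,
and let $\lambda$ be a partition of $k:=d-2+i$ for some $i\ge0$. Set $w=\lambda_1$
and assume throughout this section that
$$w\le e\quad\text{and}\quad w\le\bg(E).$$

Let $p:Y\to X$ be the Grassmann bundle of rank $w$ quotients of $E$, with
universal quotient $F$ and $\xi=c_1(F)$. For a partition $\nu$ with $\nu_1\le w$,
let $\tilde\nu$ be obtained by adding $e-w$ parts equal to $w$. Then
$s_{\tilde\nu}(F)=c_w(F)^{e-w}s_\nu(F)$, and the Gysin formula for Grassmann
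bundles \cite[\S4.1]{FP} says
\begin{equation}\label{eq:gysin}
p_*s_{\tilde\nu}(F)=s_\nu(E).
\end{equation}
This is a universal identity that is compatible with twisting. Thus the classes
$$\Theta^{(j)}:=s_{\tilde\lambda}^{(j)}(F)\quad\text{satisfy}\quad
p_*\Theta^{(j)}=s_\lambda^{(j)}(E).$$

Consider the analytic set
$$\Sigma=\{y\in Y:\PP(F_y)\text{ meets }\Null(E)\}.$$
For a component $V$ of $\Null(E)$, the pairs $(v,y)$ with $v\in V\cap\PP(F_y)$
form a Grassmann bundle over $V$ of dimension $\dim Y+w-1-\codim V$. It follows
that $\Sigma\ne Y$. It also follows that each prime divisor in $\Sigma$ that
dominates $X$ consists of the linear spaces meeting one component $V$, which
dominates $X$ and has codimension exactly $w$.

\begin{theorem}[Kernel of a Schur class]\label{thm:kernel}
Set $\Omega=s_\lambda^{(i)}(E)$ and $\Theta=\Theta^{(i)}$.
\begin{enumerate}
\item The prime divisors $D\subset Y$ with $[D]\Theta=0$ are contained in
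$\Sigma$, and their classes form a basis of $\ker Q_\Theta$.
\item Let $H_1,\ldots,H_t$ be those of these divisors that dominate $X$, and write
$[H_l]$ as a positive multiple of $\xi-\delta_l$ with
$\delta_l\in H^{1,1}(X;\R)$. There are finitely many prime divisors
$D_1,\ldots,D_s\subset X$ with $\int_{D_l}\Omega h=0$, and
$$[D_1],\ldots,[D_s],\ \delta_2-\delta_1,\ldots,\delta_t-\delta_1$$
is a basis of $\ker Q_\Omega$. If $\bg(E)>\lambda_1$ then $t=0$.
\item $\Omega\in\HR(X)$ if and only if $s=0$ and $t\le1$.
\end{enumerate}
\end{theorem}

The plan is to use Proposition \ref{prop:transfer} to pass from
$\Theta^{(j)}h^{j-i}$ to $\Theta^{(j+1)}h^{j+1-i}$, until only a power of $h$ and
a class on the fibre are left.

\subsection{A chain of intersection forms}
Apply Lemma \ref{lem:presentation} to $s_{\tilde\lambda}$ in rank $w$ to obtain
$(Z,G)$ and $f$. For $j\ge0$ set
$$T_j=Z\times Y\times\PP^j,\qquad U_j=G\boxtimes F\boxtimes\OO(1),$$
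so $\dim T_j=f+d-k+j$. Let $\tau$ be the hyperplane class of $\PP^j$, which is
zero if $j=0$. Pushing forward to $Y\times\PP^j$ we have
\begin{equation}\label{eq:push}
\pr_*c_f(U_j)=\sum_{l\ge0}\Theta^{(l)}\tau^l,\qquad
\pr_*c_{f-1}(U_j)=\sum_{l\ge0}(l+1)\Theta^{(l+1)}\tau^l.
\end{equation}

\begin{lemma}\label{lem:applies}
The bundle $U_j$, the class $h$ and the set $Z\times\Sigma\times\PP^j$ satisfy the
hypotheses of Proposition \ref{prop:transfer}.
\end{lemma}

\begin{proof}
For some $m$ there are surjections $E^{\oplus m}\to F^{\oplus m}\to U_j$. They give
a morphism $\PP(U_j)\to\PP(E^{\oplus m})$ that respects hyperplane classes, so
$U_j$ is nef. A point over $y\notin\Sigma$ is sent to $[v_1:\cdots:v_m]$ with all
$v_\nu$ in the dual of $F_y$. By Lemma \ref{lem:sums} its image is outside the
non-K\"ahler locus.

Take a modification of $\PP(E^{\oplus m})$ as in \eqref{eq:kodaira}. On it $A-ch$
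is K\"ahler for small $c>0$. Now pull back to a modification of $\PP(U_j)$ that
maps to this one, chosen so the preimage of the divisor $N$ has smooth components.
\end{proof}

\begin{lemma}\label{lem:positive}
The numbers $m_j:=\int_Xs_\lambda^{(j)}(E)h^{d-k+j}$ are strictly positive for
$\max\{0,k-d\}\le j\le k$.
\end{lemma}

\begin{proof}
We have $m_j=\int_{T_j}c_f(U_j)h^{d-k+j}\ge0$ by Lemma \ref{lem:BG}. If $m_j=0$
then Proposition \ref{prop:transfer} with $q=0$ and $a=1$, together with
\eqref{eq:push}, gives $(j+1)m_{j+1}=0$. But $m_k=s_\lambda(1,\ldots,1)>0$.
\end{proof}

For $j\ge i$ let $B_j$ be the intersection form of $c_f(U_j)h^{j-i}$ on
$H^{1,1}(T_j;\R)$. By Lemma \ref{lem:BG} it has at most one positive eigenvalue.
For $\alpha,\alpha'\in H^{1,1}(Y;\R)$, and with $\Theta^{(l)}=0$ for $l<0$,
\begin{gather*}
B_j(\alpha,\alpha')=\int_Y\alpha\alpha'\Theta^{(j)}h^{j-i},\qquad
B_j(\alpha,\tau)=\int_Y\alpha\Theta^{(j-1)}h^{j-i},\\
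B_j(\tau,\tau)=\int_Y\Theta^{(j-2)}h^{j-i}.
\end{gather*}
In particular $B_j(h,h)=m_j$, and
\begin{equation}\label{eq:shift}
B_{j+1}(a,\tau)=B_j(a,h)\quad\text{for }a\in H^{1,1}(Y;\R)+\R\tau.
\end{equation}
Define
$$\KK_j=\ker B_j\cap\big(H^{1,1}(Y;\R)+\R\tau\big).$$
By Poincar\'e duality, $a\in\ker B_j$ is equivalent to $ac_f(U_j)h^{j-i}=0$. Let
$\DD_j\subset\KK_j$ be the span of the prime divisors $D\subset\Sigma$ whose class
lies in $\KK_j$. We first look at the far end of the chain.

\begin{lemma}\label{lem:end}
We have $\KK_{k+2}\subset H^{1,1}(X;\R)$. Moreover $\KK_{k+1}$ does not contain
the class of any non-zero effective $\R$-divisor on $Y$.
\end{lemma}

\begin{proof}
The form $B_{k+2}$ contains the factor $h^d$, so it is computed on a fibre of $p$,
times $\PP^{k+2}$. Write $\Delta(\nu)=s_\nu(1,\ldots,1)$, in $e$ variables. Then
$B_{k+2}(\tau,\tau)=\Delta(\lambda)>0$. If $w=e$ then $Y=X$, and this proves the
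first statement.

Suppose $w<e$. For $\nu$ with $\nu_1=w$, write $\nu\to\nu'$ if the partition
$\nu'$ is obtained by adding a box outside the first row. Let $l_1,\ldots,l_w$ be
the hook lengths of the boxes in the first row of $\nu$. By the hook-content
formula, adding a box to the first row multiplies $\Delta(\nu)$ by
$(e-w)\prod l_n/(l_n+1)$. So Pieri's rule gives
$$\sum_{\nu\to\nu'}\Delta(\nu')=r(\nu)\Delta(\nu),\quad\text{where }
r(\nu)=e-(e-w)\prod_{n=1}^w\frac{l_n}{l_n+1}.$$
Clearly $r(\nu)>w$. Also $r(\nu')<r(\nu)$ whenever $\nu\to\nu'$, since one of the
$l_n$ increases and the others are unchanged.

Put $\hat\xi=\xi+w\tau=c_1(F\langle\tau\rangle)$. Pieri's rule for the rank $w$
bundle $F\langle\tau\rangle$, followed by \eqref{eq:gysin}, yields
$$B_{k+2}(\hat\xi,\tau)=r(\lambda)\Delta(\lambda),\qquad
B_{k+2}(\hat\xi,\hat\xi)=\sum_{\lambda\to\nu}r(\nu)\Delta(\nu)<r(\lambda)^2\Delta(\lambda).$$
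So $B_{k+2}$ is non-degenerate on the span of $\xi$ and $\tau$. Since
$H^{1,1}(Y;\R)=H^{1,1}(X;\R)\oplus\R\xi$, the first statement follows. Note also
that $B_{k+2}(\xi,\tau)=(r(\lambda)-w)\Delta(\lambda)>0$.

Now let $D\neq0$ be effective. If a component of $D$ dominates $X$, then $w<e$ and
$D$ restricts to a positive multiple of $\xi$ on a general fibre. So
$B_{k+1}(D,h)=B_{k+2}(D,\tau)>0$. Otherwise $D$ is pulled back from $X$, and
$B_{k+1}(D,\tau)=\Delta(\lambda)\int_Dh^{d-1}>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}

\emph{Step 1: moving along the chain.}
Let $i\le j\le k+1$ and $a\in\KK_j$. By \eqref{eq:shift} we have
$B_{j+1}(a,\tau)=0$. If $j\ge1$ then $B_{j+1}(\tau,\tau)=m_{j-1}>0$. If $j=0$ then
$B_1(\tau,\tau)=0$ and $B_1(\tau,h)=m_0>0$. So Lemma \ref{lem:linear} gives
\begin{equation}\label{eq:up}
a\in\KK_j\text{ and }B_{j+1}(a,a)\ge0\ \Longrightarrow\
\begin{cases}a\in\KK_{j+1}&\text{if }j\ge1,\\
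a\in\KK_1+\R\tau&\text{if }j=0.\end{cases}
\end{equation}

We claim that any $a\in\KK_j$ can be changed by an element of $\DD_j$ so that
$B_{j+1}(a,a)=0$. By Lemma \ref{lem:applies} and Proposition \ref{prop:transfer},
after such a change we have $\int_{T_j}a^2c_{f-1}(U_j)h^{j-i+1}=0$. Write
$a=\alpha+\kappa\tau$ with $\alpha\in H^{1,1}(Y;\R)$, taking $\kappa=0$ if $j=0$.
By \eqref{eq:push} this integral equals
\begin{multline*}
(j+1)B_{j+1}(\alpha,\alpha)+2j\kappa B_{j+1}(\alpha,\tau)+(j-1)\kappa^2B_{j+1}(\tau,\tau)\\
=(j+1)B_{j+1}(a,a)-2\kappa B_{j+1}(a,\tau).
\end{multline*}
The last term vanishes, which proves the claim.

\smallskip
\emph{Step 2: $\KK_k=\DD_k$.}
Note that $k\ge1$. Lemma \ref{lem:end} gives $\DD_{k+1}=0$, so by Step 1
$$\KK_{k+1}\subset\KK_{k+2}\subset H^{1,1}(X;\R).$$
On $H^{1,1}(X;\R)$ the form $B_k$ is a positive multiple of $Q_{h^{d-2}}$, which
is non-degenerate. So $\KK_k\cap\KK_{k+1}=0$, and Step 1 gives $\KK_k=\DD_k$.

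\smallskip
\emph{Step 3: $\KK_j=\DD_j$ for $i\le j\le k$.}
We use descending induction, so let $j<k$ and assume $\KK_{j+1}=\DD_{j+1}$. In
particular $\KK_{j+1}\subset H^{1,1}(Y;\R)$, so the conclusion of \eqref{eq:up} is
$a\in\KK_{j+1}$ even if $j=0$. By Step 1 it is enough to show that each
$a\in\KK_j\cap\DD_{j+1}$ lies in $\DD_j$.

Write $a=D_+-D_-$, where $D_\pm$ are effective with no common component, and every
component $D$ is contained in $\Sigma$ and has class in $\KK_{j+1}$. Then
$B_j(D_\pm,h)=0$ by \eqref{eq:shift}. Since $a\in\ker B_j$, and $D_+\cdot D_-$ is
an effective cycle, Lemma \ref{lem:BG}(1) gives
$$B_j(D_\pm,D_\pm)=B_j(D_+,D_-)\ge0.$$
As $B_j(h,h)=m_j>0$, Lemma \ref{lem:linear} shows $D_\pm\in\ker B_j$. For a
K\"ahler class $\omega$ on $T_j$ every component $D$ has $B_j(D,\omega)\ge0$, so
all of these numbers vanish. K\"ahler classes span $H^{1,1}(T_j;\R)$, so every
component lies in $\KK_j$. Thus $a\in\DD_j$.

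\smallskip
\emph{Step 4: independence.}
Suppose there is a non-trivial linear relation among the classes of prime divisors
of $Y$ that lie in $\KK_i$. Write it as $[D_+]=[D_-]=:a$, where $D_\pm$ are
effective, not both zero, and have no common component. Then
$B_j(a,a)=B_j(D_+,D_-)\ge0$ for all $j\ge i$. Applying \eqref{eq:up} repeatedly,
and using Step 3 when $j=0$, we get $a\in\KK_{k+1}$. This contradicts Lemma
\ref{lem:end}. So these classes are independent. Since $\KK_i=\DD_i$, it follows
that all these divisors are contained in $\Sigma$.

\smallskip
\emph{Step 5: conclusion.}
If $a$ lies in $\ker Q_\Theta$ or in $\ker Q_\Omega$, then
$B_i(a,a)=B_i(a,h)=0$. Since $B_i(h,h)=m_i>0$, Lemma \ref{lem:linear} gives
$a\in\KK_i$. Therefore
$$\ker Q_\Theta=\KK_i\quad\text{and}\quad\ker Q_\Omega=\KK_i\cap H^{1,1}(X;\R),$$
and (1) follows from Steps 3 and 4.

A prime divisor of $Y$ that does not dominate $X$ is the pullback of a prime
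divisor $D\subset X$, and lies in $\KK_i$ if and only if $[D]\Omega=0$. The linear
function $\omega\mapsto\int_D\Omega\omega$ is non-negative on the open K\"ahler
cone of $X$, so this happens if and only if $\int_D\Omega h=0$. A combination of
the classes $\xi-\delta_l$ comes from $X$ precisely when its coefficients sum to
zero. This gives the basis in (2). If $\bg(E)>w$ then no divisor in $\Sigma$
dominates $X$, so $t=0$. Finally (3) holds because $Q_\Omega$ has exactly one
positive eigenvalue.\qed

\begin{corollary}
Let $E$ be nef and suppose that $\BB_+(E)$ has codimension at least two. Then
$s_\lambda^{(i)}(E)\in\HR(X)$ for every partition $\lambda$ of $d-2+i$ with
$\lambda_1\le\rk E$.
\end{corollary}

\begin{proof}
Here $\bg(E)=\infty$, and $\Sigma\subset p^{-1}\BB_+(E)$ contains no divisor.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[A surface is too large a base locus]\label{ex:surface}
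Let $V=\OO(-d)\oplus\OO(1)^{\oplus d-2}$ on $\PP^2$, let $X=\PP(V)$, and let $L$ be
the hyperplane bundle, with class $\zeta$. Let $\tau$ be the class of a line in
$\PP^2$. Then $\zeta-\tau$ is globally generated away from the surface
$S=\PP(\OO(-d))$, and $\zeta+(d+1)\tau$ is ample. So $E=L^{\oplus e}$ has
$\BB_-(E)\subset\BB_+(E)\subset S$.

If $|\lambda|=d-2+i$ and $\lambda_1\le e$, then $s_\lambda^{(i)}(E)$ is a positive
multiple of $\zeta^{d-2}$. In the basis $\tau,\zeta$ the form $Q_{\zeta^{d-2}}$
has matrix
$$\begin{pmatrix}1&c_1(V)\\c_1(V)&c_1(V)^2-c_2(V)\end{pmatrix}.$$
Its determinant is $-c_2(V)=d(d-2)-\binom{d-2}2>0$. So the form is positive
definite, and $s_\lambda^{(i)}(E)\notin\overline{\HR}(X)$.
\end{example}

\begin{example}[The case $\bg(E)=\lambda_1$]
On $X=\PP^2\times\PP^2$, with hyperplane classes $a$ and $b$, take
$E=\OO(1,0)\oplus\OO(0,1)$ and $\lambda=(1,1)$. Then $Y=\PP(E)$ is the blow-up of
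$\PP^5$ along two disjoint planes, and $\Null(E)$ is the union of the two
exceptional divisors. So $\bg(E)=1$. These divisors have classes $\xi-a$ and
$\xi-b$, and are annihilated by $\Theta=\xi^3$. Thus $s=0$ and $t=2$, and indeed
the kernel of $s_\lambda(E)=a^2+ab+b^2$ is spanned by $a-b$.
\end{example}

\begin{example}[The case $\bg(E)=\lambda_1-1$]\label{ex:transcendental}
Let $\lambda$ be any partition of $d-2$. Let $S$ be a K3 surface whose Picard
group is generated by an ample line bundle $L$, and let $A$ be an ample line
bundle on $X=S\times\PP^{d-2}$. The nef bundle
$$E=L\oplus A^{\oplus\lambda_1-1}$$
has $\Null(E)=\PP(L)$ by Lemma \ref{lem:sums}, so $\bg(E)=\lambda_1-1$. As
$\rk E=\lambda_1$, the class $s_\lambda(E)$ is divisible by the top Chern class,
and hence by $c_1(L)$. So its kernel contains the $19$-dimensional space of
primitive $(1,1)$-classes of $S$. This space meets the span of the divisor classes
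only in zero.
\end{example}

Such transcendental kernels need not come from a fibration of $X$. Let $X$ be the
variety of lines on a smooth cubic fourfold $W$, and let $E$ be the globally
generated rank two bundle for which $\PP(E)$ is the universal line. A primitive
class $u\in H^{2,2}(W;\R)$ satisfies $\zeta u=0$ on $\PP(E)$, so
$c_2(E)\rho_*u=0$ by \eqref{eq:beta}. By Beauville-Donagi \cite{BD} the classes
$\rho_*u$ fill a hyperplane in $H^{1,1}(X;\R)$.

\begin{question}
When $\bg(E)<\lambda_1$ and $s_\lambda(E)\ne0$, can the kernel modulo divisors
always be described by correspondences of this kind?
\end{question}

\section{Inequalities}\label{sec:inequalities}

We end with the equality cases of two inequalities from \cite[\S10]{RT2}.

\begin{corollary}[Hodge-Index inequality]
Let $E$ be nef and $\lambda$ be a partition of $d-2+i$ with $\lambda_1\le\rk E$
and $\lambda_1<\bg(E)$. Set $\Omega=s_\lambda^{(i)}(E)$, and let
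$\alpha,\alpha'\in H^{1,1}(X;\R)$ with $\int_X\alpha'^2\Omega>0$. Then equality
holds in
$$\int_X\alpha^2\Omega\int_X\alpha'^2\Omega\le\Big(\int_X\alpha\alpha'\Omega\Big)^2$$
if and only if $\alpha$ is a real combination of $\alpha'$ and prime divisors $D$
with $\int_D\Omega h=0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:linear}, equality means $\alpha\in\R\alpha'+\ker Q_\Omega$. Now
use Theorem \ref{thm:kernel}.
\end{proof}

\begin{corollary}[Khovanskii-Teissier type inequalities]
Let $E$ be nef and $\lambda$ be a partition of $d$ with
$\lambda_1\le\min\{\rk E,\bg(E)\}$. Then
$$j\mapsto\int_Xs_\lambda^{(j)}(E)h^j,\qquad0\le j\le d,$$
is a strictly log-concave sequence of positive numbers.
\end{corollary}

\begin{proof}
Take $i=2$ in \S\ref{sec:kernel}. The sequence is $(m_j)$, which is positive by
Lemma \ref{lem:positive}. For $2\le j\le d$ the class
$a=\tau-(m_{j-1}/m_j)h$ satisfies $B_j(a,h)=0$. It is not in $\KK_j=\DD_j$, as it
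does not come from $Y$. So Lemma \ref{lem:linear} gives
$$0>B_j(a,a)=m_{j-2}-m_{j-1}^2/m_j,$$
which is what we want.
\end{proof}

For ample bundles on projective manifolds this strict log-concavity is due to
Ross-Toma \cite{RT1}.

\begin{thebibliography}{99}

\bibitem{AHL} O.~Amini, J.~Huh and M.~Larson.
A decomposition theorem for Lefschetz modules, 2025. arXiv:2511.02026.

\bibitem{BKK} T.~Bauer, S.~J.~Kov\'acs, A.~K\"uronya, E.~C.~Mistretta, T.~Szemberg and S.~Urbinati.
On positivity and base loci of vector bundles.
{\em Eur. J. Math.}, 1:229--249, 2015.

\bibitem{BD} A.~Beauville and R.~Donagi.
La vari\'et\'e des droites d'une hypersurface cubique de dimension 4.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 301:703--706, 1985.

\bibitem{BG} S.~Bloch and D.~Gieseker.
The positivity of the Chern classes of an ample vector bundle.
{\em Invent. Math.}, 12:112--117, 1971.

\bibitem{Bou} S.~Boucksom.
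Divisorial Zariski decompositions on compact complex manifolds.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 37:45--76, 2004.

\bibitem{Cat} E.~Cattani.
Mixed Lefschetz theorems and Hodge-Riemann bilinear relations.
{\em Int. Math. Res. Not.}, Art. ID rnn025, 2008.

\bibitem{CKS} E.~Cattani, A.~Kaplan and W.~Schmid.
$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure.
{\em Invent. Math.}, 87:217--252, 1987.

\bibitem{CT} T.~C.~Collins and V.~Tosatti.
K\"ahler currents and null loci.
{\em Invent. Math.}, 202:1167--1198, 2015.

\bibitem{dCM} M.~A.~de Cataldo and L.~Migliorini.
The Hodge theory of algebraic maps.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 38:693--750, 2005.

\bibitem{DN} T.-C.~Dinh and V.-A.~Nguy\^en.
The mixed Hodge-Riemann bilinear relations for compact K\"ahler manifolds.
{\em Geom. Funct. Anal.}, 16:838--849, 2006.

\bibitem{FL} W.~Fulton and R.~Lazarsfeld.
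Positive polynomials for ample vector bundles.
{\em Ann. of Math. (2)}, 118:35--60, 1983.

\bibitem{FP} W.~Fulton and P.~Pragacz.
{\em Schubert varieties and degeneracy loci}.
Lecture Notes in Mathematics 1689. Springer, 1998.

\bibitem{Hu} J.~Hu.
On the kernels of Lefschetz operators, 2026. arXiv:2610.12091.

\bibitem{HX} J.~Hu and J.~Xiao.
Numerical characterization of the hard Lefschetz classes of dimension two, I.
Preprint, 2023.

\bibitem{KL} G.~Kempf and D.~Laksov.
The determinantal formula of Schubert calculus.
{\em Acta Math.}, 132:153--162, 1974.

\bibitem{LS} M.~Larson and A.~Stapledon.
Positivity properties of Schur classes, 2026. arXiv:2609.13025.

\bibitem{LiZ} E.~Li and W.~Zheng.
Hodge-Riemann relations for nef bundles, 2026. arXiv:2610.37650.

\bibitem{LuZ} Q.~Lu and W.~Zheng.
Hodge-Riemann polynomials, 2025. arXiv:2506.16992.

\bibitem{RT1} J.~Ross and M.~Toma.
Hodge-Riemann bilinear relations for Schur classes of ample vector bundles, 2019.
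arXiv:1905.13636.

\bibitem{RT2} J.~Ross and M.~Toma.
On Hodge-Riemann cohomology classes, 2021. arXiv:2106.11285.

\bibitem{RT3} J.~Ross and M.~Toma.
Hodge-Riemann relations for Schur classes in the linear and K\"ahler cases, 2022.
arXiv:2202.13816.

\bibitem{SvH} Y.~Shenfeld and R.~van Handel.
The extremals of the Alexandrov-Fenchel inequality for convex polytopes.
{\em Acta Math.}, 231:89--204, 2023.

\end{thebibliography}
\end{document}
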